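\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The energy-critical wave equation with an inverse-square potential]
{On scattering for the energy-critical wave equation with an inverse-square potential in the full Hardy range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy-critical wave equation $\partial_t^2u-\Delta u+a|x|^{-2}u\pm|x|^{-b}|u|^pu=0$. For $b=0$, Miao, Murphy and Zheng proved scattering in dimensions three and four when $a$ stays a fixed distance above the Hardy constant. We remove this restriction. For all $d\ge3$, $a>-(d-2)^2/4$ and $0\le b<2$, we prove local well-posedness in the energy space, and global existence and scattering for arbitrary data in the defocusing case. In the focusing case we prove scattering below the ground state, with $d\le5$ if $b=0$. No symmetry is assumed, and $a$ may depend on the angle. The main tool is a weighted estimate that contains both the Strichartz and the Kato--Yajima estimates. It is applied to differences of solutions, so that no fractional power of the Schr\"odinger operator acts on the nonlinearity.
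\end{abstract}

\maketitle

\section{Introduction}
We consider real-valued solutions of
\begin{equation}\label{NLW}
\left\{
\begin{aligned}
&\partial_t^2u-\Delta u+V(x)u+\mu|x|^{-b}|u|^pu=0,\quad (t,x)\in\R\times\R^d,\\
&(u,\partial_tu)|_{t=0}=\vec u_0\in\HH:=\dot H^1\times L^2,
\end{aligned}
\right.
\end{equation}
where $d\ge3$, $0\le b<2$ and $p=\frac{4-2b}{d-2}$. The equation is \emph{defocusing} if $\mu=1$ and \emph{focusing} if $\mu=-1$. The potential is $V(x)=a(x/|x|)|x|^{-2}$ with a real $a\in L^\infty(S^{d-1})$, and we assume throughout that
\begin{equation}\label{hardy}
\|f\|_V^2:=\int|\nabla f|^2+Vf^2\,dx\ge c\|\nabla f\|_{L^2}^2
\end{equation}
for some $c>0$. Put $\kappa=\frac{d-2}2$. When $a$ is constant, \eqref{hardy} means exactly that $a>-\kappa^2$.

We write $H=-\Delta+V$, $\vec u=(u,\partial_tu)$, $\|(f,g)\|^2=\|f\|_V^2+\|g\|_{L^2}^2$ and $Y=L^{p+2}(|x|^{-b}dx)$. The scaling $u\mapsto\lambda^\kappa u(\lambda t,\lambda x)$ preserves both the equation and the energy
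$$E(u)=\tfrac12\|\vec u\|^2+\tfrac{\mu}{p+2}\|u\|_Y^{p+2}.$$

The case $V=0$, $b=0$ is classical. Defocusing solutions are global and scatter \cite{Gr,SS,BS,BG,Na}, and Kenig and Merle \cite{KM} proved scattering below the ground state in the focusing case for $3\le d\le5$. Strichartz estimates for $H$ were obtained by Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST,BPST2}. Using them, Miao, Murphy and Zheng \cite{MMZ} extended both nonlinear results to $b=0$ and constant $a$ in the range
\begin{equation}\label{range}
d=3,\quad a>-\tfrac14+\tfrac1{25},\qquad\text{or}\qquad d=4,\quad a>-1+\tfrac19.
\end{equation}
The same threshold $-\frac14+\frac1{25}$ occurs for the Schr\"odinger equation; see \cite{KMVZZ} and the recent paper \cite{JL}.

The restriction \eqref{range} arises already in the local theory. Linear waves behave like $|x|^{-\sigma}$ at the origin, with $\sigma=\kappa-\sqrt{\kappa^2+a}$. Outside \eqref{range} the function $|x|^{-\sigma(p+1)}$ is not locally square integrable, so the nonlinearity cannot be put in $L_t^1L_x^2$. Closer to the Hardy constant, the usual scattering norm $L^{2(d+1)/(d-2)}_{t,x}$ is infinite even for linear waves. To our knowledge, neither well-posedness in $\HH$ nor scattering has been proved in the whole range \eqref{hardy}. We prove both here.

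To state the results we need some norms. Let $q=\frac{2(d+1)}{d-1}$ and $m=\frac{2(d+1)}{d-2}$. A \emph{cell of size $R$} is a set
$$Q=[t_0,t_0+R)\times\{R\le|x|<2R\}.$$
It is \emph{dyadic} if $R\in2^{\mathbb Z}$ and $t_0\in R\mathbb Z$. We define
$$\|v\|_X^2=\sum_{Q\text{ dyadic}}\|v\|_{L^q(Q)}^2,\quad
\|G\|_{X'}^2=\sum_{Q\text{ dyadic}}\|G\|_{L^{q'}(Q)}^2,\quad
\|W\|_Z=\sup_Q\|W\|_{L^{\frac{d+1}2}(Q)},$$
and write $X(I)$, etc., for the restrictions to a time interval $I$. Let $W(u)=|x|^{-b}|u|^p$ and $F(u)=\mu W(u)u$. H\"older's inequality gives
\begin{equation}\label{holder}
\|Wv\|_{X'}\le\|W\|_Z\|v\|_X,\qquad \|W(u)\|_Z\lesssim\sup_Q\|u\|_{L^m(Q)}^p.
\end{equation}
A \emph{weak solution} on $I$ is a function with $\vec u\in L^\infty_{loc}(I;\HH)$ that satisfies the equation in $\dot H^{-1}$. It is a \emph{solution} if moreover $\vec u\in C(I;\HH)$ and $\|W(u)\|_{Z(J)}\to0$ whenever the interval $J$ shrinks to a point of $I$. The last condition holds if $u\in L^m_{t,loc}L^m_x$, so this class contains the usual strong solutions.

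\begin{thm}\label{Thm1}
Let $\mu=\pm1$. For every $\vec u_0\in\HH$ there is a unique maximal solution of \eqref{NLW}, and its energy is conserved. If $\vec u_{0,n}\to\vec u_0$ in $\HH$ and $I$ is a compact subinterval of the lifespan of $u$, then $u_n$ exists on $I$ for large $n$ and $\vec u_n\to\vec u$ in $C(I;\HH)$.
\end{thm}

Let $\delta_hu=u(\cdot+h)-u$ denote a difference in time.

\begin{thm}\label{Thm2}
Let $\mu=1$. Every maximal solution of \eqref{NLW} is global and satisfies
\begin{equation}\label{bound}
\sup_Q\|u\|_{L^m(Q)}^2+\int_0^\infty\|\delta_hu\|_X^2\,\frac{dh}{h^2}\le C(E(u)).
\end{equation}
It scatters: there are solutions $u_\pm$ of $\partial_t^2u_\pm+Hu_\pm=0$ with $\|\vec u(t)-\vec u_\pm(t)\|\to0$ as $t\to\pm\infty$.
\end{thm}

For the focusing case, let $C_*$ be the best constant in the Hardy--Sobolev inequality $\|f\|_Y\le C_*\|f\|_V$, and put
$$N_*=C_*^{-2(p+2)/p},\qquad E_*=\tfrac p{2(p+2)}N_*.$$

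\begin{thm}\label{Thm3}
Let $\mu=-1$, and if $b=0$ assume $d\le5$. If $E(u)<E_*$ and $\|u(0)\|_V^2<N_*$, then the conclusions of Theorem \ref{Thm2} hold.
\end{thm}

\begin{rem}
When $C_*$ is attained, $E_*$ is the energy of the ground state. For $b=0$ and constant $a$, the thresholds are those of \cite{MMZ}. For $b=0$ we use the potential-free theorems as a black box: if $V=0$, the solutions in Theorems \ref{Thm2} and \ref{Thm3} are global and lie in $L^m(\R^{1+d})$ \cite{SS,Na,KM}. This is the only reason for the condition $d\le5$. We do not treat the endpoint $a=-\kappa^2$, where $\|\cdot\|_V$ no longer controls the potential energy.
\end{rem}

Our approach comes from the work of Kim, Lee and Seo \cite{KLS} on the critical inhomogeneous NLS. They interpolate the Strichartz estimates with the Kato--Yajima estimate \cite{KY}, absorb the singular coefficient in the resulting weights, and close the argument by H\"older's inequality, without a fractional chain rule. In \eqref{NLW} the solution itself creates a singular coefficient, since $|u|^p$ behaves like $|x|^{-p\sigma}$. For waves with data in $\dot H^{1/2}\times\dot H^{-1/2}$, their interpolation yields the norms
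$$\big\||x|^{-(d+1)(\frac1s-\frac1q)}v\big\|_{L^s_{t,x}},\qquad 2\le s\le q.$$
Now $W(u)$ can be almost as singular as $|x|^{-2}$, which calls for $s$ near $2$. It can also concentrate away from the origin, which calls for $s=q$. The norm of $X$ dominates the whole family at once, and we prove the following estimate for it. Here $\|\cdot\|_{1/2}$ is the norm of $\dot H^{1/2}\times\dot H^{-1/2}$.

\begin{prop}\label{Prop1}
If $\partial_t^2v+Hv=G$ on an interval $I\ni t_0$, then
$$\sup_{t\in I}\|\vec v(t)\|_{1/2}+\|v\|_{X(I)}\lesssim\|\vec v(t_0)\|_{1/2}+\|G\|_{X'(I)}.$$
\end{prop}

By \eqref{holder}, the estimate is stable under potentials that are small on each cell separately, with no summability over the cells. The half derivative that separates it from the energy space is recovered from time differences, which commute with $H$ and with the weights.

Several other ingredients have earlier sources. Trading space derivatives for time derivatives goes back to Kato \cite{Ka} and Pecher \cite{Pe}. The local estimate in Lemma \ref{cell} is modelled on \cite{SS}, and the passage from $-\Delta$ to $H$ on \cite{RS,BPST}. The global argument is the concentration-compactness and rigidity method of \cite{BG,KM}, arranged so that it needs no stability theorem in $\HH$. The multiplier in Section \ref{sec7} is that of Duyckaerts, Jia, Kenig and Merle \cite{DJKM}, and the use of unique continuation there follows \cite{KM}.

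\medskip
\noindent\textit{Outline of paper.}
Proposition \ref{Prop1} is proved in Section \ref{sec2}, and Section \ref{sec3} derives the nonlinear estimates from it. Section \ref{sec4} contains the proof of Theorem \ref{Thm1}. In Section \ref{sec5} we establish a scattering criterion. Section \ref{sec6} shows that a failure of Theorem \ref{Thm2} or \ref{Thm3} produces a compact solution, and Section \ref{sec7} excludes such solutions.

We write $A\lesssim B$ for $A\le CB$, and $|f|_s=\|H^{s/2}f\|_{L^2}$. By \eqref{hardy}, $|f|_s\sim\|f\|_{\dot H^s}$ for $|s|\le1$. Note also that $|F(u)|_{-1}\lesssim\|u\|_Y^{p+1}$.

\section{Proof of Proposition \ref{Prop1}}\label{sec2}
H\"older's inequality on each cell gives
\begin{equation}\label{emb}
\|v\|_{L^q}+\||x|^{-1}v\|_{L^2}\lesssim\|v\|_X,\qquad \|G\|_{X'}\lesssim\||x|G\|_{L^2}.
\end{equation}
Since $q$ is the Sobolev exponent of $H^1(\R^{1+d})$, the Sobolev inequality on each cell and Hardy's inequality give
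\begin{equation}\label{sob}
\|v\|_{X(J)}\le C_J\|v\|_{H^1(J\times\R^d)}\quad\text{for bounded }J.
\end{equation}

\subsection{The free equation}
Let $\mathcal U(t)=|D|^{-1}e^{it|D|}$ and $\mathcal KG(t)=\int_{s<t}\mathcal U(t-s)G(s)\,ds$. We use three classical facts \cite{St,GV}:
\begin{itemize}
\item $\|\mathcal U(t)\|_{L^{q'}\to L^q}\lesssim|t|^{-2/q}$;
\item $\mathcal K$ is bounded from $L^{q'}_{t,x}$ to $L^q_{t,x}$;
\item off the light cone, the kernel of $\mathcal U(t)$ is $O(|t^2-|x|^2|^{-(d-1)/2})$.
\end{itemize}

Let $\mathcal K_{R,R'}$ be $\mathcal K$ with its input restricted to the dyadic cells of size $R'$ and its output to those of size $R$. We claim that
\begin{equation}\label{block}
\|\mathcal K_{R,R'}\|_{X'\to X}\lesssim(R'/R)^{1/q}\log(2R/R'),\qquad R\ge R'.
\end{equation}
By scaling we may take $R'=1$. Write $G=\sum_kG_k$, with $G_k$ supported in the cell $k\le t<k+1$, and let
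$$\Gamma_l=\{R\le|x|<2R,\ l\le t-|x|<l+1\},\qquad j=|l-k|.$$
Suppose first that $j<6$. Then $\|\mathcal KG_k\|_{L^q(\Gamma_l)}\lesssim R^{-1/q}\|G_k\|_{L^{q'}}$. For $R<32$ this follows from the second fact. For $R\ge32$ it follows from the first, since $t-s\sim R$ on $\Gamma_l$.

If $j\ge6$, the kernel is $O((j(R+j))^{-(d-1)/2})$. Since $|\Gamma_l|\sim R^d$ and $\frac dq=\frac{d-1}2-\frac1q$, we get
$$\|\mathcal KG_k\|_{L^q(\Gamma_l)}\lesssim R^{-1/q}\Big(\frac R{j(R+j)}\Big)^{\frac{d-1}2}\|G_k\|_{L^{q'}}\le R^{-1/q}\frac R{j(R+j)}\|G_k\|_{L^{q'}}.$$
These bounds sum over $j$ to $O(R^{-1/q}\log2R)$. Each $\Gamma_l$ meets boundedly many dyadic cells and $q\ge2$, so Young's inequality on $\ell^2$ gives \eqref{block}.

Duality and time reflection give the corresponding bound for $R<R'$. Hence $\mathcal K:X'\to X$ is bounded, by Schur's test in $R,R'$. For $Tf=|D|^{-1/2}e^{it|D|}f$ we have $TT^*=\mathcal K+\mathcal K^*$, so $T:L^2\to X$ and $T^*:X'\to L^2$ are bounded. This proves the proposition for $V=0$.

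\subsection{The potential}
By \eqref{hardy} and the identity $x\cdot\nabla V=-2V$, the uniform resolvent estimate of Bouclet and Mizutani \cite{BM} (see also \cite{BPST2}) applies:
$$\sup_{\zeta\in\mathbb C\setminus[0,\infty)}\big\||x|^{-1}(H-\zeta)^{-1}|x|^{-1}\big\|_{L^2\to L^2}<\infty.$$
By the Fourier--Laplace transform in $t$, the solution of $\partial_t^2w+Hw=G$ with zero data therefore satisfies $\||x|^{-1}w\|_{L^2}\lesssim\||x|G\|_{L^2}$.

By density we may assume that $G$ and the data of $v$ are test functions. (All forcing terms below lie in $L^1_{loc}Y^*$ or in $|x|^{-1}L^2$, so Duhamel's formula passes to the limit.) Let $v_0$ be the free wave with the same data and forcing term, and let $w=v-v_0$. Since $\partial_t^2w+Hw=-Vv_0$, we have
$$\||x|^{-1}v\|_{L^2}\lesssim\||x|^{-1}v_0\|_{L^2}\lesssim\|v_0\|_X.$$
Also $(\partial_t^2-\Delta)w=-Vv$, and $\|Vv\|_{X'}\lesssim\||x|^{-1}v\|_{L^2}$ by \eqref{emb}. Applying the free estimate to $v_0$ and to $w$ completes the proof. \qed

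\section{Nonlinear estimates}\label{sec3}
Fix $\eta>0$ small enough for the absorption arguments of this section, both for $V$ and for the zero potential. For a weak solution $u$, let $K(u,I)$ be the least number of intervals covering $I$ on each of which $\|W(u)\|_Z\le\eta$. This number is scale invariant. For a solution it is finite on compact intervals.

\subsection{Differences of solutions}
\begin{lem}\label{diff}
Let $u,\tilde u$ be weak solutions on $I$ with $K(u,I),K(\tilde u,I)\le K_0$, and let $v=u-\tilde u$. If $t_0\in I$ and $\vec v(t_0)\in L^2\times\dot H^{-1}$, then
$$\sup_{t\in I}\|\vec v(t)\|_{1/2}+\|v\|_{X(I)}+\|F(u)-F(\tilde u)\|_{X'(I)}\le C(K_0)\|\vec v(t_0)\|_{1/2}.$$
If moreover $\vec v(t_0)=0$ for $|x|>R$, then $v=0$ for $|x|>R+|t-t_0|$.
\end{lem}

\begin{proof}
The equation gives $\partial_t\vec v\in L^\infty_{loc}(L^2\times\dot H^{-1})$. Thus $v\in H^1(J\times\R^d)$ for compact $J\subset I$, and $\|v\|_{X(J)}<\infty$ by \eqref{sob}. Split $I$ into at most $2K_0+1$ intervals, with $t_0$ as an endpoint, on which $W(u)$ and $W(\tilde u)$ both have $Z$ norm at most $\eta$. We have
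$$|F(u)-F(\tilde u)|\lesssim(W(u)+W(\tilde u))|v|.$$
On each interval, \eqref{holder} lets us absorb the forcing term in Proposition \ref{Prop1}, and iteration gives the estimate.

The linear equation has unit speed of propagation \cite{Si}. So the same argument applies to $v$ and the forcing term restricted to $|x|>R+|t-t_0|$, which proves the last claim.
\end{proof}

Suppose that $\|\vec u(t)\|\le A$ on $I$ and $K(u,I)\le K_0$. Then $\delta_h\vec u(t)$ is $O_A(1)$ in $\HH$ and $O_A(h)$ in $L^2\times\dot H^{-1}$. Taking $\tilde u=u(\cdot+h)$, we obtain on $I\cap(I-h)$
\begin{equation}\label{dh}
\sup_t\|\delta_h\vec u(t)\|_{1/2}+\|\delta_hu\|_X+\|\delta_hF(u)\|_{X'}\le C(K_0)\inf_t\|\delta_h\vec u(t)\|_{1/2}\le C(K_0,A)h^{1/2}.
\end{equation}

\subsection{Estimates on a cell}
For $0<k\le\infty$ let $W_k(u)=\min\{W(u),k\}$ and $F_k(u)=\mu W_k(u)u$. We write $\eqref{NLW}_k$ for the equation with $F_k$ in place of $F$. Define $r$ by $\frac1r=\frac1q-\frac1{2d}$.

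\begin{lem}\label{cell}
Let $u$ be a weak solution of $\eqref{NLW}_k$ on $I$ with $\|\vec u(t)\|\le A$. The following hold uniformly in $k$.

\emph{(i)} If $\|W_k(u)\|_{Z(I)}\le2\eta$, then $\|u\|_{L_t^qL_x^r}+\|u\|_{L^m_{t,x}}\lesssim A$ on the part of each cell lying over $I$.

\emph{(ii)} Suppose that $\|W_k(u)\|_{Z(J)}\to0$ whenever $J$ shrinks to a point. There are $\eps_A,\theta>0$ such that, if a function $g$ satisfies
$$\|u-g\|_{L^\infty(I;Y)}+\|g\|_{L^m(I\times\R^d)}\le\eps\le2\eps_A,$$
then $\|W(u)\|_{Z(I)}\le C(A)\eps^\theta\le\eta$.
\end{lem}

\begin{proof}
(i) Rescale the cell to size one, so that time ranges over an interval of length at most one. Take $\chi\in C_c^\infty(\{\frac12<|x|<4\})$ equal to $1$ for $1\le|x|\le2$, and put $w=\chi u$. Then $(\partial_t^2-\Delta)w=e-\chi F_k(u)$ with $\|e\|_{L^1L^2}\lesssim A$. Let $w_0$ solve $(\partial_t^2-\Delta)w_0=e$ with the data of $w$.

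For $|y|<\frac18$ write $f_y=f(\cdot+y)$. We have $|\partial_uF_k|\lesssim W_k$ and $|\nabla_xF_k|\lesssim|x|^{-1}W_k|u|$, so
$$|(\chi F_k)_y-\chi F_k|\lesssim\big(W_k+(W_k)_y\big)\big(|w_y-w|+|y|(|u|+|u_y|)\big),$$
and the left side is supported in a fixed annulus. There $\|u\|_{L^q}\lesssim A$, because $q<\frac{2d}{d-2}$. The free Strichartz estimate gives
$$\|w_y-w\|_{L^q}\le\|(w_0)_y-w_0\|_{L^q}+C\eta\big(\|w_y-w\|_{L^q}+A|y|\big).$$
The left side is finite, so we may absorb. The Strichartz estimate and Plancherel's theorem also give
$$\int\|(w_0)_y-w_0\|_{L^q}^2\,|y|^{-d-1}dy\lesssim A^2.$$
By Minkowski's inequality, $w$ is therefore $O(A)$ in $L_t^qB^{1/2}_{q,2}\subset L_t^qL_x^r$. Finally, H\"older's inequality gives
\begin{equation}\label{int}
\|f\|_{L^m_{t,x}}\le\|f\|_{L_t^qL_x^r}^{q/m}\|f\|_{L_t^\infty L_x^{2d/(d-2)}}^{1-q/m}.
\end{equation}

(ii) Suppose first that $\|W_k(u)\|_{Z(I)}\le2\eta$. Let $u'=u1_{\{|u|>2|g|\}}$. Then $W(u)\lesssim W(g)+W(u')$ and $|u'|\le\min\{|u|,2|u-g|\}$. On a cell of size one, $\|W(u')\|_{L^{(d+1)/2}}$ is comparable to the $p$th power of the $L^{p(d+1)/2}$ norm of $u'$.

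If $b=0$, this exponent is $m$, and we apply \eqref{int} to $u'$. If $b>0$, it is less than $m$, and we use H\"older's inequality with $\|u'\|_{L^m}\lesssim A$ and $\|u'\|_{L^{p+2}}\lesssim\eps$. Together with \eqref{holder}, this gives $\|W(u)\|_{Z(I)}\le C(A)\eps^\theta$, which is at most $\eta$ for small $\eps_A$. Since $\|W_k(u)\|_{Z([t_0,t_1])}$ is continuous in $t_0$ and $t_1$, a continuity argument removes the extra assumption.
\end{proof}

Subdividing time according to the $L^m$ norm of $g$, we deduce for solutions bounded by $A$ that
\begin{equation}\label{count}
\|u-g\|_{L^\infty(I;Y)}\le\eps_A\quad\Longrightarrow\quad K(u,I)\le1+\eps_A^{-m}\|g\|_{L^m(I\times\R^d)}^m.
\end{equation}

\section{The well-posedness}\label{sec4}
\subsection{Proof of Theorem \ref{Thm1}}
Let $k<\infty$. For $f\in\dot H^1$ we have $W(f)\in L^{d/2,\infty}$. Hence $W_k(f)\in L^{(d+1)/2}\cap L^d$ and $F_k(f)\in L^2$. Since $F_k$ is Lipschitz in $u$, equation $\eqref{NLW}_k$ has a global solution $\vec u_k\in C(\R;\HH)$ with data $\vec u_0$, and Lemma \ref{cell}(ii) applies to it. It conserves
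$$E_k=\tfrac12\|\vec u\|^2+\int\Phi_k(u)\,dx,\qquad\Phi_k(u)=\int_0^uF_k.$$

Uniformly in $k\le\infty$ we have $|\Phi_k(f+w)-\Phi_k(f)|\lesssim|x|^{-b}(|f|^{p+1}|w|+|w|^{p+2})$. So there is $\eps_0>0$ with the following property. If $\mathbf f\in\HH$, $\mathbf w_n\rightharpoonup0$ in $\HH$ and $\|\mathbf w_n\|\le\eps_0$, then for any sequence $k_n$,
\begin{equation}\label{exp}
E_{k_n}(\mathbf f+\mathbf w_n)\ge E_{k_n}(\mathbf f)+\tfrac14\|\mathbf w_n\|^2-o(1).
\end{equation}

\emph{Existence.} We claim that $\sup_k\|\vec u_k(t)-\vec u_0\|\to0$ as $t\to0$. Otherwise there are $k_n$ and first times $t_n\to0$ at which $\mathbf w_n=\vec u_{k_n}(t_n)-\vec u_0$ has a fixed norm $\eps\in(0,\eps_0]$. The equation shows that $\mathbf w_n=O(t_n)$ in $L^2\times\dot H^{-1}$, so $\mathbf w_n\rightharpoonup0$. Then \eqref{exp} contradicts the conservation of $E_{k_n}$.

Now apply Lemma \ref{cell}(ii) with a time-independent test function $g$ close to $u(0)$ in $Y$. We find that $\sup_k\|W(u_k)\|_{Z([-T,T])}\to0$ as $T\to0$. Let $u$ be a weak limit of $u_k$ on a short interval $[-T,T]$. It is a weak solution with $K=1$, by Fatou's lemma. It satisfies the two additional conditions in the definition of a solution at the point $t=0$.

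By Lemma \ref{diff}, a weak solution with finite $K$ agrees near each time $t_0$ with the one constructed from its data at $t_0$. Hence \emph{every weak solution with finite $K$ is a solution}, and solutions are unique. This also gives a continuation criterion:
\begin{equation}\label{cont}
\text{if }T<\infty,\ \ \sup_{[0,T)}\|\vec u\|<\infty\ \text{ and }\ K(u,[0,T))<\infty,\ \text{ then $u$ extends past }T.
\end{equation}
Indeed, $u$ extends to $[0,T]$ as a weak solution with finite $K$.

\emph{Energy.} For small $|t|$, \eqref{exp} gives
$$E(\vec u_0)\ge E(\vec u(t))+\tfrac14\limsup_k\|\vec u_k(t)-\vec u(t)\|^2.$$
The same holds from any initial time. The continuous function $E(\vec u(t))$ thus has a local maximum at every point, and so it is constant. It follows that $\vec u_k(t)\to\vec u(t)$ strongly for small $|t|$.

\emph{Continuous dependence.} Let $\vec u_{0,n}\to\vec u_0$. The existence argument applies to the solutions $u_n$ in place of $u_k$. With \eqref{cont}, it shows that for large $n$ they exist on a common interval $[-T,T]$, stay close to $\vec u_0$ and have $K=1$. Their weak limit is $u$, by uniqueness. Applying \eqref{exp} at times $t_n\to t$ gives convergence in $C([-T,T];\HH)$. Iteration covers any compact subinterval of the lifespan. \qed

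\medskip
Solutions with small data remain small, by conservation of energy. They are global by \eqref{count} with $g=0$ and \eqref{cont}.

\subsection{Local conservation laws}
Put $\Lambda u=x\cdot\nabla u+\kappa u$ and
$$\LL=\tfrac12\big(-u_t^2+|\nabla u|^2+Vu^2\big)+\tfrac\mu{p+2}|x|^{-b}|u|^{p+2}.$$
Every solution satisfies, in the sense of distributions on $I\times\R^d$,
\begin{align}
\partial_t(\LL+u_t^2)&=\dv(u_t\nabla u),\label{law1}\\
\partial_t(u_t\Lambda u)&=\dv(\Lambda u\,\nabla u-x\LL)-u_t^2.\label{law2}
\end{align}

To see this, note that $(\partial_t^2-\Delta)u_k\in L^2_{loc}$ away from $x=0$. There we may multiply $\eqref{NLW}_k$ by $\partial_tu_k$ and by $\Lambda u_k$, using $\dv(xV)=(d-2)V$. This gives \eqref{law1} and \eqref{law2} with $\Phi_k$ as the potential energy density. In the second identity there is an error $O(|x|^{-b}|u_k|^{p+2})$ supported where $W(u_k)>k$. The strong convergence of $u_k$ yields both identities for $x\ne0$.

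A cutoff at $|x|\sim\eps$ extends \eqref{law2} across $x=0$, because its flux is $|x|$ times an integrable function. For \eqref{law1}, split a test function as $\phi(t,0)+(\phi-\phi(t,0))$. The first part is handled by conservation of energy, and the second by cutoffs at $|x|\sim\eps$ and $|x|\sim1/\eps$.

\section{A scattering criterion}\label{sec5}
\subsection{Coercivity and frames}
We now also allow $\mu=0$, in which case we set $K=1$. If $\mu\ge0$, put $\RR=\HH$ and $E_*=\infty$. If $\mu=-1$, let $\RR$ be the set of $(f,g)$ with $E<E_*$ and $\|f\|_V^2<N_*$. Since $\|f\|_Y^{p+2}\le(\|f\|_V^2/N_*)^{p/2}\|f\|_V^2$, we have in the latter case
\begin{equation}\label{coer}
E(f,g)\ge\frac{E_*}{N_*}\|(f,g)\|^2\quad\text{whenever }\|f\|_V^2\le N_*.
\end{equation}
So in all cases $\RR$ is invariant under the flow. On $\RR\cap\{E\le E_1\}$, where $E_1<E_*$, we have
\begin{equation}\label{coer2}
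E(f,g)\sim\|(f,g)\|^2,\qquad\|f\|_V^2+\mu\|f\|_Y^{p+2}\gtrsim\|f\|_V^2.
\end{equation}

A \emph{frame} is a sequence $(t_n,x_n,\lambda_n)$ of one of two kinds. It is \emph{central} if $x_n=0$. It is \emph{Euclidean} if $b=0$ and $y_n=x_n/\lambda_n\to\infty$. Two frames are \emph{orthogonal} if
$$|\log(\lambda_n/\lambda_n')|+(|t_n-t_n'|+|x_n-x_n'|)/\lambda_n\to\infty.$$
We put $\TT_nu(t,x)=\lambda_n^\kappa u(t_n+\lambda_nt,x_n+\lambda_nx)$. This function solves \eqref{NLW} with the potential $V_n=V(\cdot+y_n)$. The \emph{limit equation} has potential $V$ in a central frame and $0$ in a Euclidean one, and norms and energies of limits always refer to it.

For fixed $f\in\dot H^1$ we have $\||x+y|^{-1}f\|_{L^2}\to0$ as $y\to\infty$. In particular, when $b=0$ the constant $C_*$ is at least the Sobolev constant, so our thresholds do not exceed those for $V=0$. We pass to subsequences freely, and we use three facts.

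\smallskip
(F1) \emph{If $\|\nabla f_n\|_{L^2}\le A$ and $\|f_n\|_Y\ge\eps$, then in some frame $f_n$ has a weak limit of $\dot H^1$ norm at least $c(A,\eps)>0$.}

For $b=0$ this follows from the refined Sobolev inequality \cite{Ge}. For $b>0$, the Sobolev inequality on annuli gives $\|f\|_Y^{p+2}\lesssim\|\nabla f\|_{L^2}^2\sup_R\|f\|_{Y(|x|\sim R)}^p$. Rellich's theorem then applies, since $p+2<\frac{2d}{d-2}$.

\smallskip
(F2) \emph{Let $\mathbf f_n\in\RR\cap\{E\le E_1\}$ have weak limit $\mathbf f$ in some frame. Then $E(\mathbf f)\le\liminf E(\mathbf f_n)$, and $\mathbf f$ lies in the region $\RR$ of the limit equation. The convergence is strong if $E(\mathbf f_n)\to E(\mathbf f)$.}

Indeed, let $\mathbf r_n$ be the remainder. We have $\|\mathbf f_n\|^2=\|\mathbf f\|^2+\|\mathbf r_n\|^2+o(1)$, and the Brezis--Lieb lemma gives $E(\mathbf f_n)=E(\mathbf f)+E(\mathbf r_n)+o(1)$. By \eqref{coer}, $E(\mathbf r_n)\gtrsim\|\mathbf r_n\|^2$ for large $n$.

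\smallskip
(F3) \emph{Let $u_n$ be solutions on $I_n\ni t_n$, bounded in $\HH$. Then $\TT_nu_n$ converges weakly in $\HH$, locally uniformly in time, to a weak solution of the limit equation. If $K(u_n,I_n)$ is bounded, the limit has finite $K$ and hence is a solution.}

This follows from the Arzel\`a--Ascoli theorem and Fatou's lemma. In a Euclidean frame, each compact set lies in a single rescaled cell for large $n$, so the limit belongs to $L^m$.

\subsection{The criterion}
\begin{prop}\label{crit}
Let $u$ be a solution on $[0,\infty)$ in $\RR$, with $\|\vec u(t)\|\le A$ and $K(u,[0,\infty))\le K_0$. Then
\begin{equation}\label{besov}
\int_0^\infty\|\delta_hu\|_{X([0,\infty))}^2\frac{dh}{h^2}\le C(K_0,A).
\end{equation}
Moreover $\|u(t)\|_Y\to0$ as $t\to\infty$, and $u$ scatters forward in time.
\end{prop}

\begin{proof}
Put $z=\sqrt Hu+iu_t$. Then $iz_t=\sqrt Hz+F(u)$, $|z|_0=\|\vec u\|$ and $|z|_{-1/2}\sim\|\vec u\|_{1/2}$. The letter $P$ will denote spectral projections of $\sqrt H$.

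\emph{Step 1: proof of \eqref{besov}.} By \eqref{dh}, $\|\delta_hu\|_X^2\lesssim T^{-1}\int_0^T|\delta_hz|_{-1/2}^2dt$. For $h\le T$, we split at frequency $1/h$ and bound the right side by a multiple of
$$\frac1T\int_0^{2T}|P_{>1/h}z|_{-1/2}^2+h^2|P_{\le1/h}z_t|_{-1/2}^2\,dt.$$
By the spectral theorem, the integral of the integrand against $dh/h^2$ is $|z|_0^2+|z_t|_{-1}^2\le C(A)$. Now let $T\to\infty$.

\emph{Step 2: decay.} Suppose that $\|u(t_n)\|_Y\ge c>0$ with $t_n\to\infty$. By (F1) and (F3), in some frame $\TT_nu$ converges to a nonzero weak solution $U$ on $[0,\infty)$. By scaling, \eqref{besov} and dominated convergence,
$$\int_0^\infty\|\delta_h\TT_nu\|_{L^q(t\ge0)}^2\frac{dh}{h^2}=\int_0^\infty\|\delta_hu\|_{L^q(t\ge t_n)}^2\frac{dh}{h^2}\to0.$$
So $U$ is stationary. Testing its equation against $U$ contradicts \eqref{coer2}. Thus $\|u(t)\|_Y\to0$. It follows that $|F(u(t))|_{-1}\to0$ and $|z(t)|_0^2\to2E(u)$.

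\emph{Step 3: scattering.} Let $\tilde z(t)=e^{it\sqrt H}z(t)$ and $\Pi_h=P_{[1/h,2/h]}$. Since $\delta_hF(u)\in X'$, Proposition \ref{Prop1} shows that $e^{it\sqrt H}\delta_hz(t)$ converges in $|\cdot|_{-1/2}$ as $t\to\infty$. Also $\delta_h\tilde z(t)$ is bounded in $|\cdot|_0$ and tends to zero in $|\cdot|_{-1}$. Hence $(e^{-ih\sqrt H}-1)\tilde z(t)$ converges in $|\cdot|_{-1/2}$ for every $h$.

It follows that $\tilde z(t)\rightharpoonup z_+$ in $L^2$, and that $\Pi_h\tilde z(t)$ converges strongly. By \eqref{dh},
$$\sup_th^{-1/2}|\delta_hz(t)|_{-1/2}\lesssim\omega(h):=h^{-1/2}|(e^{-ih\sqrt H}-1)z_+|_{-1/2},$$
and $\omega\in L^2(dh/h)$ by the spectral theorem. Duhamel's formula on $[t,t+h]$ now gives
$$|\Pi_hz(t)|_0\lesssim\omega(h)+\frac1h\int_0^h|\Pi_hF(u(t+s))|_{-1}\,ds.$$
We square this, average over $t\in[T,2T]$, and integrate against $dh/h$ over $(0,\eps)\cup(1/\eps,T)$. The result is
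$$\frac1T\int_T^{2T}|P_{>2/\eps}z|_0^2+|P_{(2/T,\eps)}z|_0^2\,dt\lesssim\int_{h\notin[\eps,1/\eps]}\omega^2\frac{dh}h+\sup_{t\ge T}|F(u(t))|_{-1}^2.$$
For the remaining low frequencies and $t\le2T$, we have
$$|P_{\le2/T}z(t)|_0\le|P_{\le2/T}z(0)|_0+\frac2T\int_0^{2T}|F(u)|_{-1}\,ds\to0\quad\text{as }T\to\infty.$$
On $[\eps,2/\eps]$ the convergence of $\tilde z$ is strong. Letting $T\to\infty$ and then $\eps\to0$, we obtain $2E(u)\le|z_+|_0^2$. Hence $\tilde z(t)\to z_+$ strongly.
\end{proof}

For a maximal solution $u$, let $K(u)$ be the value of $K$ on its lifespan. If $u$ lies in $\RR$ and $K(u)<\infty$, then \eqref{cont} and Proposition \ref{crit} show that $u$ is global, scatters, and belongs to $C_0(\R;Y)$. This includes all linear waves of finite energy. By Lemma \ref{cell}(i) and \eqref{besov}, the left side of \eqref{bound} is controlled by $K(u)$ and $E(u)$. So Theorems \ref{Thm2} and \ref{Thm3} reduce to
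\begin{equation}\label{goal}
\sup\{K(u):\ \vec u\in\RR,\ E(u)\le E_1\}<\infty\quad\text{for each }E_1<E_*.
\end{equation}

\section{Reduction to a compact solution}\label{sec6}
\subsection{Linear waves in a frame}
Let $X_n$ be the space $X$ with its axis moved from $x=0$ to $x=-y_n$.

\begin{lem}\label{lin}
Fix a frame. Let $\psi$ be a finite-energy linear wave for the limit equation, and let $\psi_n$ be the linear wave for $V_n$ with the same data at $t=0$. Then $\sup_t\|\vec\psi_n(t)-\vec\psi(t)\|\to0$. If the data lie in $C_c^\infty$, then also
$$\lim_{T\to\infty}\limsup_n\|\psi_n\|_{X_n(|t|>T)}=0.$$
\end{lem}

\begin{proof}
In a central frame $\psi_n=\psi$, and Proposition \ref{Prop1} suffices. In a Euclidean frame we may assume by density that the data lie in $C_c^\infty$. Then $\psi$ and $\psi_t$ are supported in $|x|\le|t|+C$ and are $O\big((\langle t\rangle\langle|t|-|x|\rangle)^{-(d-1)/2}\big)$.

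Put $D=|y_n|$. Boundedly many dyadic cells of $X_n$ meet $\{|t|+|x|\le D/2\}$, and they have size comparable to $D$. On any other cell, of size $R$, we have $|x|=D+O(R)$, and $|t|\gtrsim D+R$ on the support of $\psi$. Summing the pointwise bound over the time positions of these cells, we find that they contribute
$$O\big((D+R)^{1-d}(R^{d-2}+R^{2d/q})\big)$$
to $\|\psi\|_{X_n}^2$. The sum over dyadic $R$ is $O(D^{-2/q})$. Hence $\|\psi\|_{X_n(|t|>T)}\lesssim\|\psi\|_{L^q(|t|>T)}+o(1)$.

On the exceptional cells, $\||x+y_n|^{-1}\psi\|_{L^2}\lesssim D^{-1/2}$. By \eqref{emb}, $|x+y_n|^{-1}\psi\to0$ in $L^2_{t,x}$. The same is true of $\psi_t$, and therefore $|x+y_n|^{-1}\psi\to0$ in $L_t^\infty L_x^2$.

The difference $w=\psi_n-\psi$ has zero data and forcing term $-V_n\psi$. So $\|w\|_{X_n}\to0$ by Proposition \ref{Prop1}. The energy identity, integrated by parts in time, reads
$$\tfrac12\big(\|w(t)\|_{V_n}^2+\|w_t(t)\|_{L^2}^2\big)=-\int V_n\psi(t)w(t)\,dx+\int_0^t\!\!\int V_n\psi_tw\,dx\,ds.$$
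By Hardy's inequality and \eqref{emb}, $\vec w\to0$ uniformly in $\HH$.
\end{proof}

\subsection{Profiles}
Let $u_n$ be solutions in $\RR$ with $E(u_n)\le E_1<E_*$ and $0$ in their lifespans. Call a frame \emph{admissible} if $K(u_n,\cdot)$ is bounded on the intervals between $0$ and $t_n$, and $\TT_nu_n$ has weakly convergent data at time $0$. Its \emph{profile} $U$ is the maximal solution of the limit equation whose data are this weak limit.

Let $\ell_n$ be the linear wave with data $\vec u_n(0)$. The \emph{linear profile} $L$ is the weak limit of $\TT_n\ell_n$. Finally, let $e_n$ be the linear wave for $H$ such that $\TT_ne_n$ has data $\vec L(0)$. By definition,
\begin{equation}\label{proj}
\langle\vec u_n(0),\vec e_n(0)\rangle_\HH\to\|\vec L\|^2,\qquad\|\vec e_n\|\to\|\vec L\|.
\end{equation}

\begin{lem}\label{prof}
\emph{(i)} In an admissible frame, $\|\vec L\|\gtrsim\|\vec U(0)\|$, with a constant depending only on $E_1$. If $|t_n|/\lambda_n\to\infty$, then $\|\vec L\|^2=2E(U)$ and $\|e_n(0)\|_Y\to0$.

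\emph{(ii)} For two orthogonal admissible frames, $\langle\vec e_n(0),\vec e_n{}'(0)\rangle_\HH\to0$.
\end{lem}

\begin{proof}
(i) We may assume that $t_n\ge0$. Put $s_n=t_n/\lambda_n$, $U_n=\TT_nu_n$ and $L_n=\TT_n\ell_n$, so that $\vec U_n(-s_n)=\vec L_n(-s_n)$. If $s_n\to s<\infty$, then (F3) gives $\vec U(-s)=\vec L(-s)$, and the claim follows from \eqref{coer2}.

Let $s_n\to\infty$. By (F3) and Proposition \ref{crit}, $U$ scatters backward to a linear wave $U_-$, and $\|\vec U_-\|^2=2E(U)$. We show that $U_-=L$. Take $\psi,\psi_n$ as in Lemma \ref{lin}, with $C_c^\infty$ data, and let $\phi_n=\int_0^h\psi_n(\cdot+s)\,ds$. In the energy inner product for $V_n$,
$$\big\langle\vec U_n(-T)-\vec L_n(-T),\vec\phi_n(-T)\big\rangle=-\int_{-s_n}^{-T}\!\!\int F(U_n)\,\delta_h\psi_n\,dx\,dt.$$
We move the difference $\delta_h$ onto $F(U_n)$, which leaves two boundary integrals over time intervals of length $h$. By \eqref{dh}, the right side is at most
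$$Ch^{1/2}\|\psi_n\|_{X_n(t\le-T)}+Ch\sup_{t\le-T+h}\|\psi_n(t)\|_Y,$$
with $C$ independent of $n$ and $T$. Let $n\to\infty$ and then $T\to\infty$, using Lemma \ref{lin} and $\psi\in C_0(\R;Y)$. We find that $U_--L$ is orthogonal to $\int_0^h\psi(\cdot+s)\,ds$. Dividing by $h$ and letting $h\to0$ gives $U_-=L$. Finally, $\|e_n(0)\|_Y\to0$ by Lemma \ref{lin} and $L\in C_0(\R;Y)$.

(ii) By Lemma \ref{lin}, $\TT_ne_n\to L$ in $L^\infty Y$, and $L$ is a limit in $L^\infty Y$ of functions in $C_c(\R^{1+d})$. Such functions tend weakly to zero when viewed in an orthogonal frame. Thus the linear waves $\TT_n'e_n$ tend weakly to zero, and so do their data. Evaluating the conserved inner product at time $t_n'$ gives the claim.
\end{proof}

\begin{prop}\label{bubble}
If $K(u_n,[0,T_n])\to\infty$, then there is an admissible central frame with $0\le t_n\le T_n$ whose profile satisfies $K(U)=\infty$.
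\end{prop}

\begin{proof}
Let $A$ bound $\|\vec u_n\|$ and $\|\nabla u_n\|_{L^2}$, and let $c_0=c(A,\eps_A/3)$ be as in (F1). Consider pairwise orthogonal admissible frames, with times in $[0,T_n]$, whose profiles satisfy $\|\nabla U(0)\|_{L^2}\ge c_0$. By Lemma \ref{prof}, \eqref{proj} and Bessel's inequality, their number is bounded in terms of $E_1$. So we can choose such a family, indexed by $j=1,\dots,J$, which cannot be enlarged along any subsequence.

Euclidean profiles have $K(U^j)<\infty$, by (F2) and the potential-free theorems. Suppose, for a contradiction, that the central ones do too. Then every $U^j$ lies in $C_0(\R;Y)$. Choose $g^j\in C_c(\R^{1+d})$ with $\sum_j\|U^j-g^j\|_{L^\infty Y}\le\eps_A/2$, and put $g_n=\sum_j(\TT_n^j)^{-1}g^j$. Then $\|g_n\|_{L^m}\le\sum_j\|g^j\|_{L^m}$.

Fix an integer $K_0>1+\eps_A^{-m}(\sum_j\|g^j\|_{L^m})^m$, and choose $T_n'\le T_n$ with $K(u_n,[0,T_n'])=K_0$. By \eqref{count}, there are $t_n\in[0,T_n']$ with
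$$\Big\|u_n(t_n)-\sum_j\big((\TT_n^j)^{-1}U^j\big)(t_n)\Big\|_Y\ge\eps_A/2.$$
Call $j$ \emph{active} if $(t_n-t_n^j)/\lambda_n^j$ has a finite limit $s^j$. The other terms in the sum tend to zero in $Y$. For active $j$, (F3) and uniqueness show that $u_n(t_n)$ converges weakly to $U^j(s^j)$ in the $j$th frame.

Let $r_n$ be $u_n(t_n)$ minus the active terms. The active frames are orthogonal through their positions and scales alone. Hence $r_n$ tends weakly to zero in each of them, and $\limsup\|\nabla r_n\|_{L^2}\le A$. By (F1), $r_n$ has a weak limit of norm at least $c_0$ in some frame $(t_n,x_n,\lambda_n)$.

This frame must be orthogonal to the active frames, so the same weak limit is obtained from $u_n(t_n)$. It is orthogonal to the other frames by time separation, and it is admissible because $t_n\le T_n'$. This contradicts the maximality of the family.
\end{proof}

\subsection{The minimal solution}
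Let $D_\lambda(f,g)=(\lambda^{-\kappa}f(\cdot/\lambda),\lambda^{-\kappa-1}g(\cdot/\lambda))$.

\begin{prop}\label{min}
If \eqref{goal} fails, then there are a solution $u$ in $\RR$ with forward lifespan $[0,T^*)$, a compact set $\mathcal C\subset\HH\setminus\{0\}$ and a function $\lambda(t)>0$ such that $\vec u(t)\in D_{\lambda(t)}\mathcal C$ for $0\le t<T^*$.
\end{prop}

\begin{proof}
By Proposition \ref{bubble} and (F2), the number
$$E_c=\inf\{E(u):\ \vec u\in\RR,\ K(u)=\infty\}$$
is less than $E_*$. The same two results, applied to a minimizing sequence, show that the infimum is attained by some $u$. In particular $E_c>0$. We may assume that $K(u,[0,T^*))=\infty$. It suffices to show that $\vec u(s_n)$ has a subsequence converging modulo dilations whenever $s_n\to T^*$.

Put $u_n=u(s_n+\cdot)$. Proposition \ref{bubble} applies both forward and backward in time. It gives admissible central frames with $t_n'\le0\le t_n$, whose profiles $U$ and $U'$ have energy $E_c$. If $t_n/\lambda_n\to s<\infty$, then $\vec u_n(0)$ converges weakly to $\vec U(-s)$ after rescaling, and the convergence is strong by (F2). The same holds if $t_n'/\lambda_n'$ is bounded.

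In the remaining case the two frames are orthogonal, and $\|\vec L\|^2=\|\vec L'\|^2=2E_c$. Let $\mathbf r_n=\vec u_n(0)-\vec e_n(0)$. By \eqref{proj} and Lemma \ref{prof}(i),
$$\|\mathbf r_n\|^2=\|\vec u_n(0)\|^2-2E_c+o(1),\qquad E(\mathbf r_n)\to0.$$
By \eqref{coer}, $\mathbf r_n\to0$. Then \eqref{proj} and Lemma \ref{prof}(ii) give $L'=0$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{Thm2} and \ref{Thm3}}\label{sec7}
It remains to show that no solution has the properties in Proposition \ref{min}. Suppose that $u$ does. By Theorem \ref{Thm1} and compactness, there is $\tau>0$ such that all solutions with data in $\mathcal C$ exist on $[-\tau,\tau]$. In particular $T^*-t\ge\tau\lambda(t)$. Fix $\chi\in C_c^\infty(|x|<2)$ equal to $1$ for $|x|\le1$.

\subsection{Infinite lifespan and bounded scale}\label{caseA}
Suppose that $T^*=\infty$ and $\lambda$ is bounded. Let
$$M(t)=\int\chi(x/R)\,u_t\big(\Lambda u+\tfrac12u\big)dx,$$
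so that $|M|\lesssim R$. By \eqref{law2} and the equation tested against $\chi(x/R)u$,
$$M'=-\tfrac12\big(\|\vec u\|^2+\mu\|u\|_Y^{p+2}\big)+O\Big(\int_{|x|>R}|\nabla_{t,x}u|^2+\frac{u^2}{|x|^2}+\frac{|u|^{p+2}}{|x|^b}\,dx\Big).$$
By compactness, the error is uniformly small for large $R$. Then \eqref{coer2} gives $M'\le-c<0$, which is impossible.

\subsection{Finite lifespan}\label{caseB}
Suppose that $T^*<\infty$. Translate and reverse time, so that $u$ is defined on $(0,t_1]$ and $\tau\lambda(t)\le t$.

For each $\eps>0$, the data $(1-\chi(x/\eps))\vec u(t')$ tend to zero in $\HH$ as $t'\to0$. They generate small global solutions, which by Lemma \ref{diff} agree with $u$ for $|x|>2\eps+|t-t'|$. Therefore $u$ is supported in $|x|\le t$.

Put $Su=tu_t+\Lambda u$. Combining \eqref{law1} and \eqref{law2}, we get
$$\partial_t(t\LL+u_tSu)+\dv(x\LL-Su\,\nabla u)=\LL.$$
We multiply by $\rho=((1+\eps^2)t^2-|x|^2)^{-1/2}$, which is homogeneous of degree $-1$, and integrate over $t_0\le t\le t_1$. This gives
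$$\Big[\int\rho\,(t\LL+u_tSu)\,dx\Big]_{t_0}^{t_1}=-\iint\rho^3Su\,\big(Su-\kappa u+\eps^2tu_t\big)\,dx\,dt.$$
Moreover $2\rho^3uSu=\dv_{t,x}((t,x)\rho^3u^2)$. On the support of $u$ we have $(2t)^{-1}\le\rho\le(\eps t)^{-1}$, so all boundary terms are $O(\eps^{-3})$ by Hardy's inequality. With $f(t)=t^{-2}\|Su(t)\|_{L^2}^2$, the Cauchy--Schwarz inequality yields
$$\int_{t_0}^{t_1}f(t)\frac{dt}t\lesssim\eps\log\frac{t_1}{t_0}+\eps^{-3}\qquad(0<\eps<1).$$
Hence there are $\tau_n\to0$ with $\tau_n^{-1}\int_{\tau_n}^{3\tau_n}f\to0$. By the weak-type maximal inequality, we can choose $t_n\in[\tau_n,2\tau_n]$ with
$$\sup_{0<s\le\tau_n}\frac1s\int_{t_n}^{t_n+s}f\,dt\to0.$$

In the frame $(t_n,0,\lambda(t_n))$, Theorem \ref{Thm1} shows that $\TT_nu$ converges on $[0,\tau/2]$ to a nonzero solution $U$. Let $\beta=\lim\lambda(t_n)/t_n$, which is finite. The choice of $t_n$ gives
$$U_t+\frac\beta{1+\beta t}\Lambda U=0.$$
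If $\beta=0$, then $U$ is stationary, contrary to \eqref{coer2}. If $\beta>0$, then after a time translation $U=t^{-\kappa}w(x/t)$. Here $w\in H_0^1(B)$ for the unit ball $B$, and $W(w)\in L^{(d+1)/2}$ near $\partial B$. We show that $w=0$.

Identify $B$ with the upper hemisphere of $S^d$ by vertical projection. The height is $\delta=(1-|y|^2)^{1/2}$, and $dS=dy/\delta$. Away from the pole and the equator, the equation for $U$ becomes
\begin{equation}\label{sphere}
-\Delta_{S^d}w+\kappa(\kappa+1)w+V(y)w+\mu W(w)w=0.
\end{equation}
Near the equator we have
\begin{equation}\label{edge}
\int w^2\delta^{-3}\,dS<\infty,\qquad\int W(w)^{\frac{d+1}2}\delta\,dS<\infty,
\end{equation}
the first by Hardy's inequality in $H_0^1(B)$.

Consider a ball on the sphere at height $\delta$, of radius a small multiple of $\delta$. By H\"older's inequality and \eqref{edge}, the $L^{d/2}$ norm of $W(w)$ on this ball tends to zero with $\delta$. So in Caccioppoli's inequality the nonlinear term is absorbed by the Sobolev inequality. We obtain $\int|\nabla w|^2dS\lesssim\delta^{-2}\int w^2dS$, with the second integral over the doubled ball. Summing over such balls, we see that the extension of $w$ by zero is in $H^1$ near the equator.

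This extension satisfies \eqref{sphere} across the equator. Indeed, a cutoff at height $\eps$ produces an error $O(\eps^{-2}\int_{\delta\sim\eps}|w|\,dS)$, which tends to zero by \eqref{edge}.

Project stereographically from the south pole. We obtain $v\in W_{loc}^{2,2d/(d+2)}(\R^d\setminus\{0\})$ with $|\Delta v|\le\widetilde W|v|$ and $\widetilde W\in L^{d/2}_{loc}(\R^d\setminus\{0\})$. By the theorem of Jerison and Kenig \cite{JK}, such a function is zero if it vanishes on an open set. Since $v=0$ for $|x|>1$, we get $w=0$, a contradiction.

\subsection{Infinite lifespan and unbounded scale}
Finally, suppose that $T^*=\infty$ and $\lambda$ is unbounded. Since $\lambda$ is bounded on compact intervals, there are $t_n$ with $\lambda_n=\lambda(t_n)\to\infty$ and $\lambda_n\ge\frac12\sup_{[0,t_n]}\lambda$. In the frame $(t_n,0,\lambda_n)$, the solutions $\TT_nu$ converge to a nonzero solution $U$ on compact subintervals of its backward lifespan $(T_-,0]$.

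At the times $-t_n/\lambda_n$ their data are $D_{1/\lambda_n}\vec u(0)$, which tend weakly to zero. So these times cannot accumulate in $(T_-,0]$. It follows that for each $t\in(T_-,0]$ we have $\vec U(t)\in D_{\tilde\lambda(t)}\mathcal C$ with $0<\tilde\lambda(t)\le2$. After reversing time, $U$ is excluded by Section \ref{caseA} if $T_-=-\infty$, and by Section \ref{caseB} otherwise.

This proves \eqref{goal}, and with it Theorems \ref{Thm2} and \ref{Thm3}. \qed

\end{document}
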